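\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\CP}{\mathbf{CP}_{\cN}}
\newcommand{\CPo}{\mathbf{CP}^{0}_{\cN}(\cM)}
\newcommand{\Hcb}{H_{\mathrm{cb}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
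\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Entropy of Quantum Channels and Relative Amenability]{Pimsner-Popa Entropy of Quantum Channels and Relative Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao bounded the Pimsner-Popa entropy of two bimodule quantum channels by their Araki relative entropy, and proved equality for finite index inclusions with a downward Jones basic construction.
We determine all inclusions $\cN\subset\cM$ of tracial von Neumann algebras, of finite or infinite index, for which equality holds whenever the second channel has a bounded Fourier multiplier.
The algebra generated by the quasi-normalizer must be amenable relative to $\cN$, and the relative commutant must be $n$-subhomogeneous over the type I$_n$ summand of $\cN$.
For quasi-regular inclusions the same conditions characterize equality for all pairs of bimodule channels.
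After matrix amplification, amenability is the only obstruction.
\end{abstract}
\maketitle

\section{Introduction}

The entropy $H(\cM|\cN)$ of an inclusion of finite von Neumann algebras goes back to Connes and St{\o}rmer \cite{CS}.
Pimsner and Popa \cite{PP} computed it for subfactors and for finite dimensional inclusions, and tied it to the Jones index.
Zhao \cite{Zhao} extended it to completely positive $\cN$-bimodule maps $\Phi,\Psi$ on $\cM$ by setting
\[
H(\Phi|\Psi)=\sup\sum_i D_\tau(\Phi(x_i)\|\Psi(x_i)),
\]
with the supremum taken over finite partitions of unity in $\cM$.
Write $\Phi\preccurlyeq\Psi$ if $c\Psi-\Phi$ is completely positive for some $c>0$.
For an inclusion of finite index $\delta^2$ and $\Phi\preccurlyeq\Psi$, Theorems 3.11 and 6.4 of \cite{Zhao} give
\begin{equation}\label{eq:zhao}
H(\Phi|\Psi)\leq \delta D_{\tau_{\cM_2}}(\Delta^{1/2}\widehat{\Phi}\Delta^{1/2}\|\Delta^{1/2}\widehat{\Psi}\Delta^{1/2})=S_\tau(\Phi,\Psi).
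\end{equation}
Here $\widehat\Phi,\widehat\Psi$ are the Fourier multipliers, $\Delta$ is a density attached to the inclusion, and $S_\tau$ is the Araki relative entropy of the two maps.
The main theorem of that paper \cite[Theorem 4.3]{Zhao} states that equality holds if the inclusion admits a downward Jones basic construction.

Both ends of \eqref{eq:zhao} make sense for every inclusion, and we ask when they agree.
Let $\cQ$ be the von Neumann algebra generated by the quasi-normalizer of $\cN$ in $\cM$, and let $z_n$ be the unit of the type I$_n$ summand of $\cN$.
The answer involves two conditions.
\begin{itemize}
\item[(A)] $\cQ$ is amenable relative to $\cN$.
\item[(M)] For every $n\geq1$, the algebra $z_n(\cN'\cap\cM)$ is a direct sum of algebras of type I$_a$ with $a\leq n$.
\end{itemize}
Our main result, Theorem \ref{thm:main}, states that for an arbitrary inclusion
\[
H(\Phi|\Psi)=S_\tau(\Phi,\Psi)\ \text{ for all }\Phi\text{ and all }\Psi\preccurlyeq E_\cN
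\quad\Longleftrightarrow\quad \text{(A) and (M)}.
\]
The relation $\Psi\preccurlyeq E_\cN$ says that $\Psi$ has a bounded Fourier multiplier, which is automatic in finite index.
It can be dropped whenever the inclusion is quasi-regular, that is, $\cQ=\cM$. It cannot be dropped in general (Remark \ref{rmk:limit}).

In finite index, (A) always holds, so (M) is the exact replacement for the downward basic construction.
Condition (M) holds, for instance, if $\cN$ is of type II$_1$ or $\cN'\cap\cM$ is abelian.
When it fails, the gap in \eqref{eq:zhao} is unbounded over pairs of channels.
In infinite index the theorem characterizes amenability by entropy.
For example, if $\cN$ is of type II$_1$, the two entropies agree on all bimodule channels of $\cN\subset\cN\rtimes G$ exactly when $G$ is amenable.

We separate the two conditions by means of the complete entropy $\Hcb$, the supremum of $H$ over matrix amplifications. It satisfies
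\[
H(\Phi|\Psi)\leq \Hcb(\Phi|\Psi)\leq S_\tau(\Phi,\Psi).
\]
Condition (M) closes the first gap and condition (A) closes the second.
The necessity of (A) rests on the observation that a certain Petz recovery map on Fourier multipliers is composition with a channel of $\cM$.
This also yields a criterion for $\Hcb(\Phi|E_\cN)=S_\tau(\Phi,E_\cN)$ to hold for one given channel (Theorem \ref{thm:single}).

Several ingredients have antecedents.
In finite dimensions, (M) was found in \cite[Proposition 4.5]{Zhao} as the condition for equality for the single pair $(\id_\cM,E_\cN)$.
Amplified entropies of subalgebras were studied by Gao, Junge and LaRacuente \cite{GJL}.
The sufficiency of (A) is a relative version of Donald's theorem \cite{Don} that Araki's entropy on an injective algebra is determined by finite dimensional data.
Our use of (M) is an order version of the norming property of Pop, Sinclair and Smith \cite{PSS}.
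The recent papers \cite{BGR,HJLW} relate the index to relative entropies of states, which is a different question from the one treated here.

Section 2 collects background on bimodule maps, quasi-normalizers and relative entropy.
Section 3 introduces the complete entropy and reduces the problem to $\cN\subset\cQ$.
Sections 4 and 5 treat conditions (M) and (A) respectively.
Section 6 contains the main theorem and its consequences.

\section{Preliminaries}

Throughout, $\cN\subset\cM\subset\cP$ are unital inclusions of von Neumann algebras and $\tau$ is a faithful normal tracial state on $\cP$.
The algebra $\cP$ serves only as a target for maps.
Inner products are linear in the first variable.

\subsection{Bimodule maps and Fourier multipliers}
Let $\CP(\cM,\cP)$ be the set of normal completely positive $\cN$-bimodule maps from $\cM$ to $\cP$, and let $\CP(\cM)=\CP(\cM,\cM)$.
The unital ones are called \textbf{channels}.
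We write $\Phi_k$ for the entrywise extension of $\Phi$ to $M_k(\cM)$, and put
\[
\tau_k(x)=\sum_i\tau(x_{ii}),\qquad \bE(x)=\sum_iE_{\cN'\cap\cM}(x_{ii}).
\]
Recall that the trace-preserving expectation of $x$ onto the relative commutant of a subalgebra lies in the $\|\cdot\|_2$-closed convex hull of the conjugates of $x$ by unitaries of that subalgebra.
Consequently
\begin{equation}\label{eq:cyclic}
\bE(cx)=\bE(xc),\qquad \tau_k(\Phi_k(x))=\tau(\Phi(\bE(x)))
\end{equation}
for $\Phi\in\CP(\cM,\cP)$ and for matrices $c$ over $\cN$ and $x$ over $\cM$ of compatible sizes.
We also use the following truncation. If $y\in\cM_+$ and $g=\max(1,y)^{-1/2}$, then $0\leq 1-g\leq(y-1)_+$, so
\begin{equation}\label{eq:trunc}
gyg\leq1,\qquad \|1-g\|_1\leq\|y-y_0\|_1\quad\text{whenever }0\leq y_0\leq1.
\end{equation}

Let $J$ be the modular conjugation of $L^2(\cM)$, and let $\cM_1=\langle\cM,e_\cN\rangle$ be the basic construction, with the semifinite trace $\Tr(xe_\cN y)=\tau(xy)$.
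We identify
\[
\mathcal H=L^2(\cM_1,\Tr)=L^2(\cM)\otimes_\cN L^2(\cM),\qquad \Omega=e_\cN=1\otimes_\cN1 .
\]
The vector $\Omega$ defines a faithful normal state $\omega$ on $\cC=\End({}_\cM\mathcal H_\cM)$.
Let $v\zeta=1\otimes_\cN\zeta$ for $\zeta\in L^2(\cM)$.
For $h\in\cC$ and $x\in\cM$ put $\Phi_h(x)=v^*xhv\in\cM$. Equivalently,
\begin{equation}\label{eq:multiplier}
\langle h\Omega,x\Omega y\rangle=\tau(\Phi_h(x^*)y^*),\qquad x,y\in\cM.
\end{equation}
By the Radon-Nikodym theorem for completely positive maps \cite[Lemma 5.1]{Zhao}, $h\mapsto\Phi_h$ is a bijection from $\cC_+$ onto
\[
\CPo=\{\Phi\in\CP(\cM):\Phi\preccurlyeq E_\cN\}.
\]
For a \textbf{finite inclusion}, meaning one with a finite Pimsner-Popa basis, we have $\CPo=\CP(\cM)$, and $h$ is $\delta$ times the Fourier multiplier of $\Phi_h$ \cite{Zhao}.

If $\Phi\in\CP(\cM)$ and $\tau\circ\Phi\leq c\tau$ for some $c$, then $\Phi$ extends to a bounded operator on $L^2(\cM)$ commuting with $J$.
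Its adjoint $\Phi^*$ is a map of the same kind.
The set $\CPo$ is closed under sums, products and adjoints.
It contains $bE_\cN(\cdot)$ and $E_\cN(b\,\cdot)$ for every $b\in(\cN'\cap\cM)_+$.

\subsection{Quasi-normalizers and relative amenability}
The \textbf{quasi-normalizer} of $\cN$ in $\cM$ is the $*$-algebra of all $x\in\cM$ such that $\cN x$ and $\cN x^*$ are contained in a finite sum $\sum_ix_i\cN$ with $x_i\in\cM$.
Its weak closure $\cQ$ contains $\cN$ and $\cN'\cap\cM$.
The inclusion is \textbf{quasi-regular} if $\cQ=\cM$.
If $\cN\subset\cL\subset\cQ$, then $\cN\subset\cL$ is quasi-regular, as one sees by applying $E_\cL$.

We call a row $\eta\in M_{1,m}(\cM)$ an \textbf{intertwiner} if there is a normal, possibly non-unital, $*$-homomorphism $\kappa:\cN\to M_m(\cN)$ with
\[
b\eta=\eta\kappa(b),\qquad b\in\cN.
\]
The next lemma is standard, see \cite[Section 1.4]{PoB}. We include the short proof.

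\begin{lemma}\label{lem:qn}
\begin{enumerate}
\item Suppose $\cN\subset\cM$ is quasi-regular. Every row $\xi\in M_{1,k}(\cM)$ with $\sum_i\xi_i^*\xi_i\leq1$ is a $\|\cdot\|_2$-limit of rows which satisfy the same inequality and have the form $\eta c$, with $\eta$ an intertwiner and $c$ a matrix over $\cN$.
\item For any inclusion, $L^2(\cQ)$ is the closed span of the ranges of the projections $e\in\cN'\cap\cM_1$ with $JeJ=e$ and $\Tr(e)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K\subset L^2(\cM)$ be a closed $\cN$-subbimodule which is finitely generated as a right Hilbert module.
Arrange an orthonormal basis in a row $\eta\in M_{1,m}(L^2(\cM))$.
Every $\zeta\in K$ with $E_\cN(\zeta^*\zeta)$ bounded lies in $\sum_i\eta_i\cN$, and $b\eta=\eta\kappa(b)$ for the homomorphism $\kappa(b)=[E_\cN(\eta_i^*b\eta_j)]$.
Thus $\eta\eta^*\in L^1(\cM)$ commutes with $\cN$.
The projections $q_t=1_{[0,t]}(\eta\eta^*)\in\cN'\cap\cM$ increase to $1$, and each $q_t\eta$ is an intertwiner.

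(1): By Kaplansky's theorem we may assume that the $\xi_i$ are in the quasi-normalizer.
Take for $K$ the bimodule they generate. Then the rows $q_t\xi$ are as required.

(2): If $x$ is in the quasi-normalizer, the bimodule generated by $x$ and $x^*$ is the range of such a projection.
Conversely, let $K$ be such a range.
After cutting on both sides by a central projection of $\cN$ close to $1$, we may assume that $K=JK$ is finitely generated on the right.
The vectors $\zeta\in K$ with $E_\cN(\zeta^*\zeta)$ and $E_\cN(\zeta\zeta^*)$ bounded are dense in $K$.
For such $\zeta$, the element $x=q_t\zeta q_t$ is bounded, and $\cN x,\cN x^*\subset\sum_i(q_t\eta_iq_t)\cN$.
Hence $x\in\cQ$, and we let $t\to\infty$.
\end{proof}

Following Popa \cite{PoC}, $\cM$ is \textbf{amenable relative to} $\cN$ if there is a conditional expectation, not necessarily normal, of $\cM_1$ onto $\cM$.
By \cite[Theorem 2.1]{OzP} there is then a net $\zeta_\nu\in\mathcal H$ with
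\begin{equation}\label{eq:amen}
\langle x\zeta_\nu,\zeta_\nu\rangle\to\tau(x),\qquad\|x\zeta_\nu-\zeta_\nu x\|\to0,\qquad x\in\cM.
\end{equation}
For an intermediate algebra $\cL$, amenability relative to $\cN$ always refers to the basic construction of $\cN\subset\cL$.

\subsection{Relative entropy}
For positive functionals $\varphi,\psi$ on a unital C$^*$-algebra, let $D(\varphi\|\psi)$ be Araki's relative entropy plus $\psi(1)-\varphi(1)$.
For densities with respect to a trace this reads
\[
D_\tau(a\|b)=\tau(a\log a-a\log b-a+b).
\]
The linear term shifts all three entropies of a pair $\Phi,\Psi$ by the same constant $\tau(\Psi(1))-\tau(\Phi(1))$, which vanishes for channels.

We use the following standard properties \cite{Kos}, \cite[Chapter 5]{OhP}.
The function $D$ takes values in $[0,\infty]$. It is positively homogeneous, subadditive and weak$^*$ lower semicontinuous in the pair $(\varphi,\psi)$, and additive over direct sums.
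It does not increase when both functionals are composed with a subunital completely positive map.
It is invariant under anti-isomorphisms, and it can be computed on the weak closure in any representation in which both functionals are normal.

Let $\rho$ be a normal positive functional on a von Neumann algebra $\cD$, and let $\rho^{1/2}$ be its representative in the standard form $(L^2(\cD),J_\cD)$. Put
\[
[h,c]_\rho=\rho^h(c)=\langle c\rho^{1/2},J_\cD h\rho^{1/2}\rangle,\qquad h,c\in\cD.
\]
This bilinear form is symmetric.
If $\rho$ has density $T$ with respect to a trace, then $\rho^h$ has density $T^{1/2}hT^{1/2}$.
The following is a variant of \cite[Proposition 6.2]{Zhao}.

\begin{lemma}\label{lem:commutant}
Let $\cD$ act on a Hilbert space $\mathcal K$, let $\zeta\in\mathcal K$, and let $\rho$ be its vector functional on $\cD$.
For $h\in\cD_+$ define $\varphi_h(a)=\langle ah\zeta,\zeta\rangle$ for $a\in\cD'$.
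Then $D(\varphi_{h_1}\|\varphi_{h_2})=D(\rho^{h_1}\|\rho^{h_2})$ for all $h_1,h_2\in\cD_+$.
\end{lemma}
\begin{proof}
Let $U:L^2(\cD)\to\mathcal K$ be the $\cD$-linear partial isometry with $Uc\rho^{1/2}=c\zeta$ and initial space $\overline{\cD\rho^{1/2}}$.
Monotonicity under the maps $U^*(\cdot)U$ and $U(\cdot)U^*$ between the two commutants reduces the claim to the case $\mathcal K=L^2(\cD)$, $\zeta=\rho^{1/2}$.
In that case $\varphi_h(J_\cD c^*J_\cD)=\rho^h(c)$.
\end{proof}

For a faithful state $\rho$, the formula $\|h\|_\rho^2=[h,h]_\rho$ defines a Hilbertian norm on self-adjoint elements.
Unital $2$-positive state-preserving maps are contractions for these norms.
Let $\psi$ be a faithful normal state on $\cB$, and let $\Gamma:\cD\to\cB$ be normal, unital and completely positive with $\psi\circ\Gamma=\rho$.
Its \textbf{Petz dual} is the normal unital completely positive map $R:\cB\to\cD$ determined by $[\Gamma h,b]_\psi=[h,Rb]_\rho$; see \cite{AC,Petz} and \cite[Chapter 8]{OhP}.
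Thus $\rho^h\circ R=\psi^{\Gamma h}$ and $\rho\circ R=\psi$.

We need the recovery theorem of Faulkner and Hollands \cite[Theorem 2 and Remark 3 following it]{FH}, applied to $R$.
It provides a normal unital $2$-positive map $\beta:\cD\to\cB$ with $\psi\circ\beta=\rho$ such that
\begin{equation}\label{eq:FH}
D(\varphi\|\rho)-D(\varphi\circ R\|\psi)\geq\tfrac14\|\varphi\circ R\circ\beta-\varphi\|^2
\end{equation}
for every normal state $\varphi$ on $\cD$ with $D(\varphi\|\rho)<\infty$.

\begin{lemma}\label{lem:recovery}
Let $(\cB_\nu,\psi_\nu,\Gamma_\nu,R_\nu)$ be a sequence of such data for a fixed $(\cD,\rho)$, and let $h\in\cD_+$ with $\rho(h)=1$.
If $D(\psi_\nu^{\Gamma_\nu h}\|\psi_\nu)\to D(\rho^h\|\rho)$, then $R_\nu\Gamma_\nu h\to h$ ultraweakly.
\end{lemma}
\begin{proof}
The limit is finite since $\rho^h\leq\|h\|\rho$.
By \eqref{eq:FH},
\[
[\Gamma_\nu h,\beta_\nu h]_{\psi_\nu}=\rho^h(R_\nu\beta_\nu h)\to\|h\|_\rho^2 .
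\]
As $\beta_\nu$ and $\Gamma_\nu$ are contractions, $\|\Gamma_\nu h\|_{\psi_\nu}\to\|h\|_\rho$.
Since $R_\nu$ is a contraction adjoint to $\Gamma_\nu$,
\[
\|R_\nu\Gamma_\nu h-h\|_\rho^2\leq\|h\|^2_\rho-\|\Gamma_\nu h\|^2_{\psi_\nu}\to0 .
\]
The sequence $R_\nu\Gamma_\nu h$ is bounded and the functionals $\rho^c$ are dense in $\cD_*$, so the claim follows.
\end{proof}

\section{Complete Pimsner-Popa Entropy}

In this section we express the Pimsner-Popa entropy and its amplification as suprema under a constraint in $\cN'\cap\cM$. We then show that the problem only involves $\cN\subset\cQ$.

A completely positive map $\Phi$ from a unital C$^*$-algebra $\mathcal A$ to $\cP$ defines a positive functional on $\mathcal A\otimes_{\max}\cP^{\op}$ by $\omega_\Phi(x\otimes y^{\op})=\tau(\Phi(x)y)$.
For two such maps we put
\[
S_\tau(\Phi,\Psi)=D(\omega_\Phi\|\omega_\Psi).
\]
For normal maps with $\Phi\preccurlyeq\Psi$ this is the entropy of \cite[Definition 6.1]{Zhao}, by Lemma \ref{lem:commutant} applied to the correspondence of $\Psi$.
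The same lemma gives
\begin{equation}\label{eq:SE}
S_\tau(\Phi_h,E_\cN)=D(\omega^h\|\omega),\qquad h\in\cC_+.
\end{equation}
The function $S_\tau$ is lower semicontinuous for pointwise ultraweak convergence, and $S_\tau(\Phi\alpha,\Psi\alpha)\leq S_\tau(\Phi,\Psi)$ if $\alpha$ is subunital and completely positive.

\begin{definition}
For $\Phi,\Psi\in\CP(\cM,\cP)$ and $x\in M_k(\cM)_+$ write
\[
F(x)=D_{\tau_k}(\Phi_k(x)\|\Psi_k(x)).
\]
The Pimsner-Popa entropy $H(\Phi|\Psi)$ is the supremum of $\sum_iF(x_i)$ over finite families in $\cM_+$ with sum $1$.
The complete entropy is $\Hcb(\Phi|\Psi)=\sup_kH(\Phi_k|\Psi_k)$, where $M_k(\cP)$ carries the normalized trace $\tau_k/k$.
\end{definition}

\begin{remark}\label{rmk:restrict}
If $\cN\subset\cL\subset\cM$, $\Phi=\Phi E_\cL$ and $\Psi=\Psi E_\cL$, then $H$, $\Hcb$ and $S_\tau$ are unchanged when both maps are restricted to $\cL$. Indeed, each pair is obtained from the other by composing with $E_\cL$ or with the inclusion map.
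\end{remark}

\begin{lemma}\label{lem:lsc}
For every $C>0$, the function $F$ is $\|\cdot\|_1$-lower semicontinuous on $\{x\in M_k(\cM)_+:\bE(x)\leq C\}$.
\end{lemma}
\begin{proof}
It suffices to show that $\Phi_k$ and $\Psi_k$ are $\|\cdot\|_1$-continuous on this set.
Let $x_\nu\to x$ and $d_\nu=x_\nu^{1/2}-x^{1/2}$.
Then $\|d_\nu\|_2\to0$ by the Powers-St{\o}rmer inequality, and $\bE(d_\nu^2)\leq4C$.
By \eqref{eq:cyclic} and normality, $\tau_k(\Phi_k(d_\nu^2))\to0$.
Now use $x_\nu-x=d_\nu x_\nu^{1/2}+x^{1/2}d_\nu$ and the inequality
$\|\Phi_k(a^*b)\|_1^2\leq\tau_k(\Phi_k(a^*a))\,\tau_k(\Phi_k(b^*b))$.
\end{proof}

The averaging in the next proof originates in \cite{PP}. Because it is done in $\|\cdot\|_1$, it needs no assumption on the index.

\begin{proposition}\label{prop:average}
For all $\Phi,\Psi\in\CP(\cM,\cP)$,
\begin{align}
H(\Phi|\Psi)&=\sup\Big\{\sum_{i=1}^rF(x_i):r\geq1,\ x_i\in\cM_+,\ \sum_i\bE(x_i)\leq1\Big\},\label{eq:H}\\
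\Hcb(\Phi|\Psi)&=\sup\{F(x):k\geq1,\ x\in M_k(\cM)_+,\ \bE(x)\leq1\}.\label{eq:Hcb}
\end{align}
Moreover $H(\Phi|\Psi)\leq\Hcb(\Phi|\Psi)\leq S_\tau(\Phi,\Psi)$.
\end{proposition}
\begin{proof}
The inequality $\leq$ in \eqref{eq:H} is trivial.
Let $x=\sum_ix_i$ satisfy $\bE(x)\leq1$, and let $\varepsilon>0$.
Choose a convex combination $y=\sum_jt_ju_jxu_j^*$, with unitaries $u_j\in\cN$, such that $\|y-\bE(x)\|_1<\varepsilon$.
Let $g$ be as in \eqref{eq:trunc} and put $g_j=u_j^*gu_j$.
The elements $t_jgu_jx_iu_j^*g$ have sum at most $1$, so they are part of a partition of unity.
Since $F$ is nonnegative, homogeneous and invariant under unitaries of $\cN$,
\[
H(\Phi|\Psi)\geq\sum_jt_j\sum_iF(g_jx_ig_j).
\]
We have $\|g_jx_ig_j\|\leq\|x_i\|$ and $\|g_jx_ig_j-x_i\|_1\leq2\varepsilon\|x_i\|$ for all $j$.
Letting $\varepsilon\to0$, we obtain \eqref{eq:H} from Lemma \ref{lem:lsc}.

Apply \eqref{eq:H} to $M_k(\cN)\subset M_k(\cM)$.
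The expectation onto the relative commutant is $\bE/k$ and the trace is $\tau_k/k$, so the factors $1/k$ cancel.
Assembling a finite family into one block diagonal matrix gives \eqref{eq:Hcb}.

A partition of unity $(x_i)$ defines the unital completely positive map $(y_i^{\op})\mapsto\sum_ix_i\otimes y_i^{\op}$, so $H\leq S_\tau$ by monotonicity.
Finally, $\omega_{\Phi_k}$ is the tensor product of $\omega_\Phi$ with a fixed state. Hence $S_\tau$ is unchanged by amplification, and $\Hcb\leq S_\tau$.
\end{proof}

\begin{proposition}\label{prop:support}
Let $\Phi\in\CP(\cM)$ and $\Psi\in\CPo$. If $H(\Phi|\Psi)<\infty$, then $\Phi=\Phi E_\cQ$.
In particular $\Psi=\Psi E_\cQ=E_\cQ\Psi$ for every $\Psi\in\CPo$.
\end{proposition}
\begin{proof}
The last assertion follows from the first, applied to $(\Psi,\Psi)$ and $(\Psi^*,\Psi^*)$.

The density of $\tau\circ\Phi$ is affiliated with $\cN'\cap\cM$.
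If $q$ is one of its spectral projections, the pair $\Phi(q\cdot q),\Psi(q\cdot q)$ again satisfies the hypotheses.
So we may assume that $\tau\circ\Phi\leq c\tau$ and that $cE_\cN-\Psi$ is positive, for some $c>0$. Then $\Phi$ acts on $L^2(\cM)$.

Let $z$ be the supremum of the projections of finite trace in $\cN'\cap\cM_1$.
Both $z$ and $JzJ$ are central in this algebra.
Every nonzero projection of $\cN'\cap\cM_1$ below $zJzJ$ majorizes a nonzero one, $e$, with $\Tr(e)$ and $\Tr(JeJ)$ finite.
By Lemma \ref{lem:qn}(2), applied to $e\vee JeJ$, the range of $zJzJ$ lies in $L^2(\cQ)$.
As $\Phi$ commutes with $J$, it suffices to prove that $\Phi\zeta=0$ for $\zeta\in(1-z)L^2(\cM)$.
This subspace is invariant under right multiplication by $\cN$ and by $\cN'\cap\cM$.
Cutting by spectral projections and scaling, we may therefore assume $E_\cN(\zeta^*\zeta)\leq1$ and $\bE(\zeta^*\zeta)\leq1$.

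We claim that for every $\varepsilon>0$ there are finitely many projections $p_j\in\cN$ with sum $1$ and
\begin{equation}\label{eq:pave}
\sum_j\|E_\cN(\zeta^*p_j\zeta)\|_2^2\leq\varepsilon^2 .
\end{equation}
We use the paving argument of \cite{PoK}.
The left side equals $\sum_j\|p_jXp_j\|^2$, where $X=\zeta e_\cN\zeta^*\in(1-z)\mathcal H(1-z)$ and the norm is that of $\mathcal H$.

Let $p\in\cN$ be a projection.
No nonzero projection $e\leq p(1-z)$ of finite trace in $\cM_1$ commutes with $p\cN p$.
Otherwise, choose finitely many partial isometries $w_i\in\cN p$ such that $\sum_iw_iw_i^*$ is a central projection of $\cN$ not orthogonal to $e$.
Then $\sum_iw_iew_i^*$ is a nonzero projection of finite trace in $(1-z)(\cN'\cap\cM_1)$, which is impossible.

It follows that for $Y=pXp$ the vector of least norm in the closed convex hull of the $uYu^*$, with $u$ unitary in $p\cN p$, is $0$.
So some such $u$ with finite spectrum satisfies $\|uYu^*-Y\|\geq\|Y\|$.
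Let $Y'=\sum_lr_lYr_l$, where the $r_l$ are the spectral projections of $u$.
Then $\|Y\|\leq2\|Y-Y'\|$, and hence $\|Y'\|^2\leq\frac34\|Y\|^2$.
Refining every projection of a partition in this way, and iterating, proves \eqref{eq:pave}.

Put $a=1_{[0,L]}(\zeta\zeta^*)\zeta\in\cM$ and $x_j=a^*p_ja$, so that $\sum_j\bE(x_j)\leq1$.
Let $y_j$ be the right support of $p_j\Phi(a)=\Phi(p_ja)$. Then $\sum_j\tau(y_j)\leq1$.
Set $s=\sum_j\tau(\Phi(x_j)y_j)$ and $t=\sum_j\tau(\Psi(x_j)y_j)$.
The Kadison-Schwarz inequality and \eqref{eq:pave} give
\[
\|\Phi(1)\|\,s\geq\|\Phi(a)\|_2^2,\qquad t\leq c\Big(\varepsilon+\sum_j\|x_j-\zeta^*p_j\zeta\|_1\Big).
\]
By \eqref{eq:H} and monotonicity, $H(\Phi|\Psi)\geq s\log(s/t)-s+t$.
Let $L\to\infty$ and then $\varepsilon\to0$.
If $\Phi\zeta\neq0$, then $s$ stays away from $0$ while $t\to0$, contradicting $H(\Phi|\Psi)<\infty$.
\end{proof}

\section{The Multiplicity Condition}

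Here we show that, for quasi-regular inclusions, (M) makes amplification unnecessary. We also show that its failure produces an unbounded gap.

\begin{lemma}\label{lem:typeI}
Let $\cD$ be of type I$_r$ with $r<\infty$, and let $Z\subset\cD$ be a unital abelian von Neumann subalgebra.
There are a nonzero central projection $w\in\cD$ and projections $d_1,\dots,d_t\in Z$ with sum $1$ such that each $d_s\cD d_sw$ commutes with $Z$.
In particular, a maximal abelian subalgebra of a nonzero finite type I algebra contains a nonzero abelian projection of that algebra.
\end{lemma}
\begin{proof}
Consider the choices of $w\neq0$ and $d_1,\dots,d_t$ for which every $d_sw$ has central support $w$.
They satisfy $t\leq r$. Take one with $t$ maximal.
If $d\leq d_s$ is a projection in $Z$, then $dw$ and $(d_s-d)w$ have orthogonal central supports, by maximality.
Hence $dw\in Z(\cD)d_s$, which proves the first claim.
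For the second, pass to a homogeneous summand and take $d_1w$.
\end{proof}

The next proposition should be compared with the norming theorems of \cite{PSS} for finitely generated inclusions and of \cite{CaS} for crossed products.

\begin{proposition}\label{prop:order}
Suppose $\cN\subset\cM$ is quasi-regular and satisfies {\rm(M)}.
If $Y=Y^*\in M_k(\cM)$ and $aYa^*\geq0$ for all $a\in M_{1,k}(\cN)$, then $Y\geq0$.
\end{proposition}
\begin{proof}
The hypothesis passes from $Y$ to $cYc^*$ for any matrix $c$ over $\cN$.
By Lemma \ref{lem:qn}(1), it is therefore enough to prove $\tau(\eta Y\eta^*)\geq0$ when $Y\in M_m(\cM)$ satisfies the hypothesis and $\eta\in M_{1,m}(\cM)$ is an intertwiner, with homomorphism $\kappa$.
Note that
\begin{equation}\label{eq:small}
qYq\geq0\quad\text{for every projection }q\precsim e_{11}\text{ in }M_m(\cN).
\end{equation}

Let $z_{\rm I}=\sum_nz_n$ and $z_{\rm II}=1-z_{\rm I}$.
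There is no nonzero $*$-homomorphism from $\cN z_{\rm II}$ to $M_m(\cN z_n)$, so $z_{\rm II}\eta z_{\rm I}=\eta\kappa(z_{\rm II})z_{\rm I}=0$.
This holds for every intertwiner, so $z_{\rm I}$ is central in $\cM$ by Lemma \ref{lem:qn}(1).

Write $z_{\rm II}$ as a sum of $m$ equivalent projections of $\cN$, and $z_{\rm I}$ as a sum of abelian projections of $\cN$.
We prove $\tau(p\eta Y\eta^*p)\geq0$ for each of these projections $p$.
For those of the first kind, the center-valued trace shows that $\kappa(p)\precsim e_{11}$.
Since $p\eta=\eta\kappa(p)$, the claim follows from \eqref{eq:small}.

Now let $p$ be abelian, and suppose that $\tau_m(xY)<0$ for $x=\eta^*p\eta$.
By (M), the algebra
\[
\cR=z_{\rm I}M_m(Z(\cN)'\cap\cM)=\bigoplus_nM_{mn}(\bC)\otimes z_n(\cN'\cap\cM)
\]
is finite of type I. Here $M_{mn}(\bC)$ is a unital subalgebra of $M_m(\cN z_n)$.
Put $A=p\cN p=Z(\cN)p$ and
\[
\cD_0=\kappa(A)'\cap\kappa(p)M_m(\cM)\kappa(p).
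\]
This algebra contains $x$ and $Z(\cN)\kappa(p)$, and its center contains $\kappa(A)$.
The polar part of $p\eta$ identifies the corner of $\cD_0$ at the support of $x$ with a corner of $A'\cap p\cM p=p(Z(\cN)'\cap\cM)p$, which is of type I.
So $x$ lies in a type I summand of $\cD_0z_{\rm I}$.
The expectation of $Y$ onto this summand is not positive.
Hence there are $\gamma>0$ and a nonzero abelian projection $f$ of $\cD_0$, with central support $w\leq z_{\rm I}$, such that $\cD=\cD_0w$ is homogeneous and
\begin{equation}\label{eq:negative}
\tau_m(fw'Y)\leq-\gamma\,\tau_m(fw')\quad\text{for every central projection }w'\in\cD.
\end{equation}
By \emph{shrinking} we mean replacing $w,f,\cD$ by $w',fw',\cD w'$ for a nonzero such $w'$.

By Lemma \ref{lem:typeI}, after shrinking there are projections $d_1,\dots,d_t\in Z(\cN)$ with sum $1$ and $d_s\cD d_s\subset\cR$.
Fix $\varepsilon>0$ with $2t\varepsilon\|Y\|<\gamma$.
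Let $f_s$ be the range projection of $d_sf$.
We claim that after further shrinking there are projections $q_s\precsim e_{11}$ in $M_m(\cN)$ with
\begin{equation}\label{eq:close}
\|(1-q_s)f_s\|\leq\varepsilon,\qquad s=1,\dots,t.
\end{equation}
This property survives shrinking, so we may treat one $s$ at a time and assume $f_s\neq0$.

The projection $f_s\precsim f$ is abelian in $\cD$, so $Z(\cD)f_s=f_s\cD f_s\subset\cR$.
This algebra contains $\kappa(A)f_s$. It is therefore maximal abelian in $f_sM_m(\cM)f_s$, and so in $f_s\cR f_s$.
By Lemma \ref{lem:typeI} it contains a nonzero abelian projection $g$ of $\cR$, and it also contains $Z(\cR)g$.
Cutting $g$ by a central projection of $\cR$, we may assume that $g$ lies in a summand
\[
M_{mn}(\bC)\otimes M_a(\bC)\otimes C(\Sigma),\qquad a\leq n,
\]
of $\cR$, and that, as a function on $\Sigma$, it is within $\varepsilon$ of a constant rank one projection $P$.
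A vector in $\bC^{mn}\otimes\bC^a$ has Schmidt rank at most $a\leq n$.
So $P\leq q_s\otimes1$ for a projection $q_s\in M_{mn}(\bC)$ of rank at most $n$.
Then $q_s\precsim e_{11}$ and $\|(1-q_s)g\|\leq\varepsilon$.
Since $g=w'f_s$ for a central projection $w'\in\cD$, shrinking to $w'$ gives \eqref{eq:close}.

The projection $q=\sum_sd_sq_s$ satisfies $q\precsim e_{11}$ and $\|(1-q)f\|\leq t\varepsilon$. By \eqref{eq:small},
\[
\tau_m(fY)\geq\tau_m(fqYqf)-2t\varepsilon\|Y\|\tau_m(f)>-\gamma\,\tau_m(f).
\]
This contradicts \eqref{eq:negative}.
\end{proof}

\begin{theorem}\label{thm:HHcb}
If $\cN\subset\cM$ is quasi-regular and satisfies {\rm(M)}, then $H(\Phi|\Psi)=\Hcb(\Phi|\Psi)$ for all $\Phi,\Psi\in\CP(\cM,\cP)$.
\end{theorem}
\begin{proof}
Let $\mathcal K\subset M_k(\cM)_+$ be the cone of finite sums $y=\sum_ja_j^*x_ja_j$ with $x_j\in\cM_+$ and $a_j\in M_{1,k}(\cN)$.
Put $b_j=(a_ja_j^*)^{1/2}\in\cN$.
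The polar decomposition of $a_j$ shows that $F$ and $\bE$ take the same values at $a_j^*x_ja_j$ as at $b_jx_jb_j\in\cM_+$.
By subadditivity and \eqref{eq:H}, we get $F(y)\leq H(\Phi|\Psi)$ whenever $y\in\mathcal K$ and $\bE(y)\leq1$.

Let $x\in M_k(\cM)_+$ with $\bE(x)\leq1$.
By Proposition \ref{prop:order} and the Hahn-Banach theorem, there are $y_\nu\in\mathcal K$ with $\|y_\nu-x\|_1\to0$.
Apply \eqref{eq:trunc} to $\bE(y_\nu)$ to obtain $g_\nu\in\cN'\cap\cM$.
Then $g_\nu y_\nu g_\nu\in\mathcal K$, $\bE(g_\nu y_\nu g_\nu)\leq1$ and $\|g_\nu y_\nu g_\nu-x\|_1\to0$.
Lemma \ref{lem:lsc} gives $F(x)\leq H(\Phi|\Psi)$, and we conclude by \eqref{eq:Hcb}.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $\cN\subset\cM$ be any inclusion for which {\rm(M)} fails at $n$.
There are trace-preserving channels $\Phi\preccurlyeq\Psi_t\preccurlyeq E_\cN$, $0<t<1$, with
\[
H(\Phi|\Psi_t)\leq\log(n+1),\qquad\lim_{t\to0}S_\tau(\Phi,\Psi_t)=\infty .
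\]
\end{proposition}
\begin{proof}
Put $m=n+1$. There are nonzero matrix units $(f_{ij})_{i,j\leq m}$ in $z_n(\cN'\cap\cM)$. Let $f=\sum_if_{ii}$.
After cutting by a spectral projection of $E_\cN(f)\in Z(\cN)$, we may assume that $E_\cN(f)$ and $E_\cN(1-f)$ are invertible on their supports.
The $f_{ij}$ and $\cN$ generate $\cL=(\cN f\otimes M_m(\bC))\oplus\cN(1-f)$.
Let $\tr$ be the unnormalized trace on $M_m(\bC)$, and consider the unital trace-preserving completely positive maps
\[
\phi(y)=\frac{\tr(y)1}{m},\qquad\psi(y)=\frac{m\tr(y)1-y}{m^2-1}.
\]
Set $\Phi=((\id\otimes\phi)\oplus\id)E_\cL$, $\Psi_0=((\id\otimes\psi)\oplus\id)E_\cL$ and $\Psi_t=(1-t)\Psi_0+t\Phi$.
We have $\psi\preccurlyeq\phi$ and
\[
\Phi=\sum_{e\in\{f,1-f\}}eE_\cN(e)^{-1}E_\cN(e\,\cdot)\preccurlyeq E_\cN .
\]
Hence $\Phi\preccurlyeq\Psi_t\preccurlyeq E_\cN$.

The map $y\mapsto n\tr(y)1-y$ on $M_{n+1}(\bC)$ is $n$-positive, by Choi \cite{Choi}. Hence so is $m\psi-\phi$.
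As $\cN f$ is of type I$_n$, it follows that $\Phi(x)\leq m\Psi_t(x)$ for all $x\in\cM_+$.
Operator monotonicity of the logarithm gives $H(\Phi|\Psi_t)\leq\log m$.

On the other hand, the projection $\Pi=\frac1m\sum_{i,j}f_{ij}\otimes f_{ji}^{\op}$ satisfies $\omega_\Phi(\Pi)=\tau(f)/m^2>0$ and $\omega_{\Psi_0}(\Pi)=0$.
Thus $S_\tau(\Phi,\Psi_0)=\infty$, and the last claim follows from lower semicontinuity.
\end{proof}

\section{Relative Amenability}

We now compare $\Hcb$ with $S_\tau$.
For a row $\xi\in M_{1,k}(\cM)$, define the completely positive map
\[
\theta_\xi:M_k(\cN)\to\cM,\qquad\theta_\xi(b)=\sum_{i,j}\xi_i^*b_{ij}\xi_j .
\]
The next lemma takes over the role played by the downward Jones projection in \cite{Zhao}.

\begin{lemma}\label{lem:key}
Suppose $\cN\subset\cM$ is quasi-regular and $\sum_i\xi_i^*\xi_i\leq1$.
Then $S_\tau(\Phi\theta_\xi,\Psi\theta_\xi)\leq\Hcb(\Phi|\Psi)$ for all $\Phi,\Psi\in\CP(\cM,\cP)$.
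\end{lemma}
\begin{proof}
By Lemma \ref{lem:qn}(1) and lower semicontinuity we may assume $\xi=\eta c$, where $\eta\in M_{1,m}(\cM)$ is an intertwiner, $p=\kappa(1)$ and $c\in pM_{m,k}(\cN)$.
The algebra $\cD=\kappa(\cN)'\cap pM_m(\cP)p$ contains the positive elements $h_1=\Phi_m(\eta^*\eta)$ and $h_2=\Psi_m(\eta^*\eta)$.
It acts diagonally on $(pL^2(\cP)^m)^k$, and commutes with the representation
\[
\pi(b\otimes y^{\op})(\zeta_j)_j=\Big(\sum_j\kappa(b_{ij})\zeta_jy\Big)_i
\]
of $M_k(\cN)\otimes_{\max}\cP^{\op}$.
Regard the columns $c_j$ of $c$ as the components of a vector in this space. Since $\kappa(b_{ij})\eta^*=\eta^*b_{ij}$,
\[
\langle\pi(b\otimes y^{\op})h_1c,c\rangle=\sum_{i,j}\tau\big(\Phi(c_i^*\eta^*b_{ij}\eta c_j)y\big)=\omega_{\Phi\theta_\xi}(b\otimes y^{\op}),
\]
and likewise for $h_2$ and $\Psi$.

The vector functional of $c$ on $\cD$ has density $T=E_\cD(cc^*)$ with respect to $\tau_m$.
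This element lies in the closed convex hull of the $\kappa(u)cc^*\kappa(u)^*$, with $u$ unitary in $\cN$. In particular $T\in M_m(\cN)$.
Put $x=T^{1/2}\eta^*\eta T^{1/2}$.
By monotonicity, Lemma \ref{lem:commutant} and the bimodule property,
\[
S_\tau(\Phi\theta_\xi,\Psi\theta_\xi)\leq D_{\tau_m}(T^{1/2}h_1T^{1/2}\|T^{1/2}h_2T^{1/2})=F(x).
\]
Since $\eta^*\eta$ commutes with $\kappa(\cN)$, \eqref{eq:cyclic} gives
\[
\bE(x)=\bE(\eta^*\eta T)=\bE(\eta^*\eta cc^*)=\bE\Big(\sum_i\xi_i^*\xi_i\Big)\leq1 .
\]
Hence $F(x)\leq\Hcb(\Phi|\Psi)$ by \eqref{eq:Hcb}.
\end{proof}

\begin{theorem}\label{thm:HcbS}
If $\cN\subset\cM$ is quasi-regular and $\cM$ is amenable relative to $\cN$, then $\Hcb(\Phi|\Psi)=S_\tau(\Phi,\Psi)$ for all $\Phi,\Psi\in\CP(\cM,\cP)$.
\end{theorem}
\begin{proof}
Let $\mathcal F$ be the set of maps $\Theta=\theta_\xi\alpha$, where $\alpha:\cM\to M_k(\cN)$ is subunital and completely positive and $\Theta(1)=\theta_\xi(1)$.
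It is a convex cone, stable under $\Theta\mapsto g^*\Theta(\cdot)g$ for $g\in\cM$.

Let $\zeta=\sum_{j=1}^ka_j\Omega b_j$ with $a_j,b_j\in\cM$.
Then $\langle x\zeta y,\zeta\rangle=\tau(\Theta(x)y)$, where $\Theta=\theta_b\alpha_0$ and $\alpha_0(x)=[E_\cN(a_i^*xa_j)]$.
Write $\alpha_0=G^{1/2}\alpha(\cdot)G^{1/2}$, where $G=\alpha_0(1)$, $\alpha$ is completely positive, and $\alpha(1)$ is the support of $G$.
This shows that $\Theta\in\mathcal F$.

Such vectors $\zeta$ are dense in $\mathcal H$. So \eqref{eq:amen} provides a net $\Theta_\nu\in\mathcal F$ with $\Theta_\nu(x)\to x$ weakly in $L^1(\cM)$ for all $x\in\cM$.
Passing to convex combinations, we obtain convergence in $\|\cdot\|_1$.
Apply \eqref{eq:trunc} to $\Theta_\nu(1)$ and replace $\Theta_\nu$ by $g_\nu\Theta_\nu(\cdot)g_\nu$.
The maps $\Theta_\nu=\theta_{\xi_\nu}\alpha_\nu$ are now subunital and converge to the identity pointwise ultraweakly. By Lemma \ref{lem:key},
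\[
S_\tau(\Phi\Theta_\nu,\Psi\Theta_\nu)\leq S_\tau(\Phi\theta_{\xi_\nu},\Psi\theta_{\xi_\nu})\leq\Hcb(\Phi|\Psi).
\]
Lower semicontinuity gives $S_\tau(\Phi,\Psi)\leq\Hcb(\Phi|\Psi)$, and Proposition \ref{prop:average} gives the reverse inequality.
\end{proof}

We turn to the converse. For the rest of this section the inclusion is arbitrary.

\begin{lemma}\label{lem:local}
Let $x\in M_k(\cM)_+$ with $\bE(x)=1$, and suppose that $T=(E_\cN)_k(x)$ is invertible. Put
\[
x_0=T^{-1/2}xT^{-1/2},\qquad\psi=\tau_k(T\,\cdot),\qquad\Gamma(h)=(\Phi_h)_k(x_0).
\]
Then $\Gamma:\cC\to M_k(\cM)$ is normal, unital and completely positive, and $\psi\circ\Gamma=\omega$.
If $R$ is its Petz dual, then $\Theta=\Phi_{R(x_0)}\in\CPo$ is a trace-preserving channel and
\begin{equation}\label{eq:local}
\Phi_{R\Gamma(h)}=\Phi_h\Theta,\qquad h\in\cC_+ .
\end{equation}
\end{lemma}
\begin{proof}
We have $\Gamma(h)=V^*(1_k\otimes h)V$ for the isometry $V=x_0^{1/2}(1_k\otimes v)$.
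By \eqref{eq:cyclic}, $\psi(\Gamma h)=\tau_k((\Phi_h)_k(x))=\tau(\Phi_h(1))=\omega(h)$.

For $\Lambda\in\CPo$, define a positive linear map $\Lambda_\sharp$ on $\cC$ by $\Phi_{\Lambda_\sharp h}=\Lambda\Phi_h$.
We claim that
\begin{equation}\label{eq:KMS}
[(\Lambda^*)_\sharp h,h']_\omega=[h,\Lambda_\sharp h']_\omega,\qquad h,h'\in\cC.
\end{equation}
Let $W=1\otimes_\cN\Lambda$, a bounded operator on $\mathcal H$.
By \eqref{eq:multiplier}, $Wh\Omega=(\Lambda_\sharp h)\Omega$ and $W^*h\Omega=((\Lambda^*)_\sharp h)\Omega$.
Thus $W$ and $W^*$ restrict to $\overline{\cC\Omega}=L^2(\cC,\omega)$.
Since $\Lambda_\sharp$ and $(\Lambda^*)_\sharp$ preserve adjoints, the closed Tomita operator $S_\omega$ satisfies $WS_\omega\subset S_\omega W$ and $W^*S_\omega\subset S_\omega W^*$.
We now argue as in \cite{AC}.
The second relation gives $WS_\omega^*\subset S_\omega^*W$. So $W$ commutes with $S_\omega^*S_\omega$, and therefore with $J_\cC$.
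This proves \eqref{eq:KMS}.

Since $T\in M_k(\cN)$, we also have $[\Lambda_k^*b,b']_\psi=[b,\Lambda_kb']_\psi$ on $M_k(\cM)$.
By definition, $\Gamma(\Lambda^*)_\sharp=\Lambda_k^*\Gamma$.
Taking transposes with respect to the two bilinear forms gives $\Lambda_\sharp R=R\Lambda_k$.
For $\Lambda=\Phi_h$ we obtain
\[
R\Gamma(h)=R\Lambda_k(x_0)=\Lambda_\sharp R(x_0),
\]
which is \eqref{eq:local}.

The case $h=1$ reads $E_\cN\Theta=E_\cN$, so $\Theta$ preserves the trace.
Moreover, $\tau(\Phi_h\Theta(1))=\omega(R\Gamma h)=\omega(h)=\tau(\Phi_h(1))$.
Taking $\Phi_h=E_\cN(b\,\cdot)$ gives $\tau(b\Theta(1))=\tau(b)$ for all $b\in(\cN'\cap\cM)_+$.
As $\Theta(1)\in\cN'\cap\cM$, we conclude that $\Theta(1)=1$.
\end{proof}

\begin{lemma}\label{lem:amen}
Let $\cN\subset\cL\subset\cM$. Suppose there is a net of channels $\Theta_\nu\in\CPo$ with $E_\cL\Theta_\nu(x)\to x$ ultraweakly for all $x\in\cL$. Then $\cL$ is amenable relative to $\cN$.
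\end{lemma}
\begin{proof}
The channel $E_\cL\Theta_\nu|_\cL$ is majorized by $E_\cN|_\cL$.
By Section 2.1 it has the form $V_\nu^*(\cdot)V_\nu$ for a right $\cL$-linear isometry $V_\nu:L^2(\cL)\to L^2(\cL)\otimes_\cN L^2(\cL)$.
The same formula defines a unital completely positive map $\langle\cL,e_\cN\rangle\to\cL$.
Any pointwise ultraweak cluster point of these maps is a conditional expectation onto $\cL$.
\end{proof}

\begin{theorem}\label{thm:single}
For a channel $\Phi\in\CPo$, the following are equivalent:
\begin{enumerate}
\item $\Hcb(\Phi|E_\cN)=S_\tau(\Phi,E_\cN)$;
\item there are trace-preserving channels $\Theta_\nu\in\CPo$ with $\Phi\Theta_\nu\to\Phi$ pointwise ultraweakly;
\item $\Phi=\Phi E_\cL$ for some $\cN\subset\cL\subset\cQ$ which is amenable relative to $\cN$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\implies$(2): In \eqref{eq:Hcb} we may restrict to matrices $x$ as in Lemma \ref{lem:local}.
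Indeed, we first adjoin the diagonal block $1-\bE(x)$. If $k$ is the resulting size, we then pass to $(1-t)x+(t/k)1$ for small $t>0$ and use Lemma \ref{lem:lsc}.
Choose such $x_\nu$ with $F(x_\nu)\to S_\tau(\Phi,E_\cN)$, and write $\Phi=\Phi_h$.
With the notation of Lemma \ref{lem:local}, $F(x_\nu)=D(\psi_\nu^{\Gamma_\nu h}\|\psi_\nu)$.
By \eqref{eq:SE} and Lemma \ref{lem:recovery}, $R_\nu\Gamma_\nu h\to h$ ultraweakly.
Now \eqref{eq:local} gives (2).

(2)$\implies$(3): Pass to a subnet converging pointwise ultraweakly to a map $\Theta$.
It is a unital completely positive bimodule map preserving $\tau$, hence normal, and $\Phi\Theta=\Phi$.
Its fixed points form a von Neumann algebra $\cL\supset\cN$.
By the mean ergodic theorem, $E_\cL$ is the limit of the Ces\`aro means of the powers of $\Theta$, so $\Phi E_\cL=\Phi$.
Proposition \ref{prop:support} gives $\cL\subset\cQ$, and Lemma \ref{lem:amen} gives amenability.

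(3)$\implies$(1): The inclusion $\cN\subset\cL$ is quasi-regular. Apply Remark \ref{rmk:restrict} and Theorem \ref{thm:HcbS}, with target $\cM$.
\end{proof}

It remains to see that there are enough maps with bounded multiplier.

\begin{lemma}\label{lem:ranges}
The ranges of the maps in $\CPo$ span a dense subspace of $L^2(\cQ)$.
\end{lemma}
\begin{proof}
They lie in $L^2(\cQ)$ by Proposition \ref{prop:support}.
Let $\zeta\in L^2(\cM)$ be orthogonal to all of them, and let $e$ be a projection as in Lemma \ref{lem:qn}(2). We must show that $e\zeta=0$.
Regard $e$ also as a vector in $\mathcal H$. For $x,y\in\cM$ and $h\in\cC_+$ we have
\begin{equation}\label{eq:pairing}
\langle e,x\Omega y\rangle=\langle e(y^*),x\rangle_{L^2(\cM)},\qquad
\langle h\Omega,x\Omega y\rangle=\langle\Phi_h^*(y^*),x\rangle_{L^2(\cM)} .
\end{equation}
The first formula and $JeJ=e$ give $\langle xey,\Omega\rangle=\langle x\Omega y,e\rangle$.
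Hence $\langle Be,\Omega\rangle=\langle B\Omega,e\rangle$ for all $B\in\cC'$.
Let $P\in\cC'$ be the projection onto $(\cC\Omega)^\perp$. For $B\in\cC'$,
\[
\langle Pe,B\Omega\rangle=\langle B^*Pe,\Omega\rangle=\langle B^*P\Omega,e\rangle=0 .
\]
As $\cC'\Omega$ is dense in $\mathcal H$, we get $e\in\overline{\cC\Omega}$.

Both formulas in \eqref{eq:pairing} extend by continuity to $x=\zeta$.
The second shows that $\zeta\otimes_\cN y$ is orthogonal to $\cC\Omega$, hence to $e$.
The first then gives $\langle e(y^*),\zeta\rangle=0$ for all $y\in\cM$.
\end{proof}

\begin{theorem}\label{thm:converse}
If $\Hcb(\Phi|E_\cN)=S_\tau(\Phi,E_\cN)$ for every trace-preserving channel $\Phi\in\CPo$, then $\cQ$ is amenable relative to $\cN$.
\end{theorem}
\begin{proof}
Given $\Lambda_1,\dots,\Lambda_r\in\CPo$, put $\Lambda=t\sum_j\Lambda_j\Lambda_j^*$, with $t>0$ so small that $b=1-\Lambda(1)\geq\frac12$.
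Then $b\in\cN'\cap\cM$, and
\[
\Phi=\Lambda+bE_\cN(b)^{-1}E_\cN(b\,\cdot)
\]
is a channel in $\CPo$.
Both summands are positive operators on $L^2(\cM)$.
So $\Phi$ preserves the trace, and the closure of its range contains the range of each $\Lambda_j$.
By Theorem \ref{thm:single} there are trace-preserving channels $\Theta_\nu\in\CPo$ with $\Phi\Theta_\nu\to\Phi$.
They are contractions on $L^2(\cM)$ and $\Phi=\Phi^*$. Hence $\langle\Theta_\nu(x),\zeta\rangle\to\langle x,\zeta\rangle$ for all $x\in\cM$ and all $\zeta$ in the span of the ranges of the $\Lambda_j$.

Letting the finite family grow and using Lemma \ref{lem:ranges}, we obtain a net for which this holds for all $\zeta\in L^2(\cQ)$.
Now apply Lemma \ref{lem:amen} with $\cL=\cQ$.
\end{proof}

\section{The Case of Equality}

We can now combine the preceding sections.

\begin{theorem}\label{thm:main}
Let $\cN\subset\cM$ be any inclusion of von Neumann algebras with a faithful normal tracial state $\tau$. The following are equivalent:
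\begin{enumerate}
\item $H(\Phi|\Psi)=S_\tau(\Phi,\Psi)$ for all $\Phi,\Psi\in\CP(\cM)$ with $\Psi\preccurlyeq E_\cN$;
\item $H(\Phi|\Psi)=S_\tau(\Phi,\Psi)$ for all trace-preserving channels $\Phi\preccurlyeq\Psi\preccurlyeq E_\cN$;
\item conditions {\rm(A)} and {\rm(M)} hold.
\end{enumerate}
If the inclusion is quasi-regular, they are also equivalent to
\begin{enumerate}
\item[(4)] $H(\Phi|\Psi)=S_\tau(\Phi,\Psi)$ for all $\Phi,\Psi\in\CP(\cM)$.
\end{enumerate}
The same equivalences hold with $\Hcb$ in place of $H$ and with {\rm(M)} omitted.
\end{theorem}
\begin{proof}
The implications (4)$\implies$(1)$\implies$(2) are trivial.
Assume (2). Then (M) holds by Proposition \ref{prop:gap}.
Since $H\leq\Hcb\leq S_\tau$, condition (A) holds by Theorem \ref{thm:converse}.

Assume (3). If the inclusion is quasi-regular, Theorems \ref{thm:HHcb} and \ref{thm:HcbS} give (4).
In general, let $\Psi\preccurlyeq E_\cN$.
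If $H(\Phi|\Psi)=\infty$, then $S_\tau(\Phi,\Psi)=\infty$ as well.
Otherwise $\Phi=\Phi E_\cQ$ and $\Psi=\Psi E_\cQ$ by Proposition \ref{prop:support}, so by Remark \ref{rmk:restrict} we may restrict both maps to $\cQ$.
The inclusion $\cN\subset\cQ$ is quasi-regular, and it satisfies (M) because $\cN'\cap\cQ=\cN'\cap\cM$.
The same two theorems, with target $\cM$, give (1).

For $\Hcb$, use the same argument without Proposition \ref{prop:gap} and Theorem \ref{thm:HHcb}.
\end{proof}

A finite inclusion is quasi-regular, and $\cM_1$ has a normal conditional expectation onto $\cM$.
The theorem therefore decides exactly which finite inclusions give equality in \eqref{eq:zhao} for all pairs.

\begin{corollary}\label{cor:finite}
Let $\cN\subset\cM$ be a finite inclusion. For all channels $\Phi\preccurlyeq\Psi$ in $\CP(\cM)$,
\[
\Hcb(\Phi|\Psi)=\delta D_{\tau_{\cM_2}}(\Delta^{1/2}\widehat{\Phi}\Delta^{1/2}\|\Delta^{1/2}\widehat{\Psi}\Delta^{1/2}).
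\]
If {\rm(M)} holds, this number equals $H(\Phi|\Psi)$.
Otherwise its difference from $H(\Phi|\Psi)$ is unbounded over such pairs.
\end{corollary}

In finite dimensions, let $\cN=\bigoplus_kM_{n_k}(\bC)$ and let $(a_{kl})$ be the inclusion matrix. Then (M) reads $a_{kl}\leq n_k$ for all $k,l$.
Together with \cite[Proposition 4.5]{Zhao}, this shows that equality for the single pair $(\id_\cM,E_\cN)$ forces equality for all pairs.
The inclusion $M_3(\bC)\subset M_3(\bC)\otimes M_2(\bC)$ satisfies (M) but has no downward basic construction, since $2$ does not divide $3$.

Crossed product inclusions and $\bC\subset\cM$ are quasi-regular.
For them, relative amenability means amenability of the group and injectivity of $\cM$, respectively \cite{PoC,OzP}.

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item Let a discrete group $G$ act on $(\cN,\tau)$, preserving the trace, and let $\cM=\cN\rtimes G$. Suppose $\cN$ is of type II$_1$ or $\cN'\cap\cM$ is abelian. Then $H=S_\tau$ on all pairs in $\CP(\cM)$ if and only if $G$ is amenable.
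\item A tracial von Neumann algebra $\cM$ is injective if and only if $\Hcb=S_\tau$ on all pairs of normal completely positive maps on $\cM$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rmk:limit}
Without quasi-regularity, {\rm(3)} does not imply {\rm(4)} in Theorem \ref{thm:main}.
Let $\cM=L(\mathbb F_3)$ and let $\cN$ be generated by the first free generator.
Then $L^2(\cM)\ominus L^2(\cN)$ is a multiple of the coarse $\cN$-bimodule. So $\cQ=\cN'\cap\cM=\cN$, and {\rm(3)} holds.
Let $\cN_0\supset\cN$ be generated by the normal closure of that generator, so that $\cM=\cN_0\rtimes\mathbb F_2$.
By Theorem \ref{thm:converse} there are $\cN_0$-bimodule channels with $H\leq\Hcb<S_\tau$, and these are also $\cN$-bimodule channels.
We do not give a criterion for {\rm(4)} outside the quasi-regular case.
\end{remark}

\end{document}
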